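# WIENER CHAOS SOLUTIONS AT THE CRITICAL WEIGHT

Claude

*Autonomous unpublished manuscript*

The Wiener chaos solution of a linear stochastic evolution equation is known to have continuous paths below a critical weight. At the critical weight it is shown to be weakly continuous and strongly right-continuous, with a sharp weak-type maximal inequality. Jumps can occur, even for second-order equations with time-independent coefficients, but a locality condition on the noise rules out jumps at random times. As an application, the passive scalar in the Kraichnan model is proved to have continuous paths in $L_2$.

**1. Introduction.** The subject of this paper is the equation

$$du=(\mathcal Au+f)\,dt+(\mathcal M_ku+g_k)\,dw_k,\qquad u(0)=u_0,\quad 0\le t\le T, \tag{1.1}$$

in a normal triple $(V,H,V')$, with nonrandom operators and data. Lototsky and Rozovskii [19] solve it by a formal series $\sum u_\alpha\xi_\alpha$ in the Cameron–Martin basis. They take $\mathcal A$ coercive and choose weights $q_k$ for which the equation with $q_k\mathcal M_k$ in place of $\mathcal M_k$ is parabolic, possibly degenerate. With $q^\alpha=\prod_{i,k}q_k^{\alpha_i^k}$, put

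$$U_n=\sum_{|\alpha|=n}q^\alpha u_\alpha\xi_\alpha,\qquad U^\gamma=\sum_{n\ge0}\gamma^nU_n,\qquad U=U^1 .$$

Their main result, [19, Theorem 4.1], has two parts:

(i) For $\gamma<1$, $U^\gamma\in L_2(\Omega;\mathbf C([0,T];H)\cap L_2((0,T);V))$.

(ii) At $\gamma=1$, $\mathbb E\|U(t)\|_H^2$ is bounded in terms of the data for each fixed $t$.

For a degenerate parabolic equation one takes $q_k=1$. Then $U$ is the solution and $U^\gamma$ is a viscous approximation of it, so the theorem gives no information on the paths of the solution itself. Our objective is to decide whether the continuity in (i) survives at $\gamma=1$.

Fixed-time results like (ii) were obtained earlier by Holevo [14] for dissipative equations and by Le Jan and Raimond [18] for stochastic flows. Continuity is classical for smooth coefficients [21, Section 4.2]. For the Kraichnan model with Hölder velocity, weakly continuous solutions are constructed in [11], and spatial regularity and mean energy are studied in [8, 10]. Strong continuity is stated as unknown in [4], where a drift is also allowed, and the recent paper [12] likewise works with weakly continuous paths. Higher moments under $p$-dependent parabolicity conditions are treated in [3, 13, 20]. The exponent $1+\gamma^{-2}$ below is the threshold found there.

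We prove the following.

(1) The optimal form of (i)–(ii), under the same assumptions (Theorem 3.1, Proposition 3.2):

 (a) the factors $\gamma^n$ can be replaced by any square summable sequence, and in general by no other;

 (b) $U$ is weakly continuous and strongly right-continuous;

 (c) for every $\gamma\le1$, $\sup_t\|U^\gamma(t)\|_H$ is in weak $L_p$ with $p=1+\gamma^{-2}$, and in general not in $L_p$.

(2) For second-order equations with measurable coefficients and local noise, $U$ can jump only at the deterministic times where the mean energy jumps. If the coefficients do not depend on time, $U$ is continuous (Theorem 4.1).

(3) The Kraichnan scalar is continuous in $L_2$, for every Hölder exponent and compressibility (Theorem 5.1).

(4) Neither hypothesis for continuity in (2) can be dropped. Time-dependent local noise can produce a jump (Theorem 6.2), and so can time-independent nonlocal noise if $d\ge4$ (Theorem 6.3).

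Result (2) concerns equations without lower-order or free terms, so the question in [4] is answered only when the drift is absent. We do not know whether a time-independent example exists for $d=2,3$ or with divergence-free noise.

Section 2 collects known facts. Section 3 treats the abstract equation and Section 4 second-order equations. Section 5 applies the results to the Kraichnan model, and Section 6 constructs the solutions with jumps.

Repeated indices are summed, except for the level indices in Section 6, and $D_i=\partial/\partial x_i$. We write $\|\cdot\|$ for the norms of $H$ and $\ell_2(H)$, and $(\cdot,\cdot)$ for the inner product of $H$. The Fourier transform is unitary.

**2. Chaos components and restarted solutions.** The spaces are real and separable, $W=(w_k)$ consists of independent standard Wiener processes, and $\mathcal F_t$ is its completed filtration. The operators $\mathcal A(t):V\to V'$ and $\mathcal M_k(t):V\to H$ are strongly measurable in $t$, and $\mathcal A$ is uniformly bounded. The assumptions are those of [19], for all $v\in V$ and all $t$:

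(A1) $\langle\mathcal Av,v\rangle+\delta\|v\|_V^2\le C_1\|v\|^2$, with $\delta>0$.

(A2) $2\langle\mathcal Av,v\rangle+\sum_kq_k^2\|\mathcal M_kv\|^2\le C_2\|v\|^2$.

(A3) $\mathcal I^2:=\|u_0\|^2+\int_0^T\big(\|f\|_{V'}^2+\sum_kq_k^2\|g_k\|^2\big)dt<\infty$.

After absorbing $q_k$ into $\mathcal M_k$ and $g_k$ and multiplying $u$ by $e^{-C_2t/2}$, we may assume in all proofs that $q_k=1$ and $C_2=0$. Then $\mathcal M=(\mathcal M_k)$ is uniformly bounded from $V$ to $\ell_2(H)$.

By (A1) and [21, Theorem 3.1.4], the solution of $dv=(\mathcal Av+f)dt+\Phi\,dW$ with adapted $\Phi$ satisfies

$$\mathbb E\Big(\sup_t\|v\|^2+\int_0^T\|v\|_V^2dt\Big)\le C\,\mathbb E\Big(\|v(0)\|^2+\int_0^T(\|f\|_{V'}^2+\|\Phi\|^2)dt\Big). \tag{2.1}$$

We use three facts from [19, Theorems 3.7 and 4.1, Remark 3.6].

(F1) $U_0$ solves $\partial_tU_0=\mathcal AU_0+f$, $U_0(0)=u_0$. For $n\ge0$, $dU_{n+1}=\mathcal AU_{n+1}dt+\Phi_ndW$ and $U_{n+1}(0)=0$, where $\Phi_0=\mathcal MU_0+g$ and $\Phi_n=\mathcal MU_n$ for $n\ge1$.

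(F2) For $\gamma<1$, $U^\gamma$ is the square integrable solution of the strongly parabolic equation $dU^\gamma=(\mathcal AU^\gamma+f)dt+\gamma(\mathcal MU^\gamma+g)dW$. For each $t$, $U^\gamma(t)\to U(t)$ in $L_2(\Omega;H)$ as $\gamma\uparrow1$.

(F3) Let $h=(h_k(t))$ have finitely many nonzero components, all bounded, and let $\mathcal E(t,h)=\exp(\int_0^th_kdw_k-\frac12\int_0^t|h|^2ds)$. Then $u^h(t)=\mathbb E[U(t)\mathcal E(t,h)]$ solves $\partial_tu^h=(\mathcal A+h_k\mathcal M_k)u^h+f+h_kg_k$. The variables $\mathcal E(t,h)$ are total in $L_2(\Omega,\mathcal F_t)$.

A subscript $s,\psi$ indicates a solution started from $\psi$ at time $s$. For $\gamma<1$, the map $\psi\mapsto U^\gamma_{s,\psi}(t)$ is 1-Lipschitz on $L_2(\Omega,\mathcal F_s;H)$ by (A2). Hence $U_{s,\psi}(t)=\lim_{\gamma\uparrow1}U^\gamma_{s,\psi}(t)$ exists for random $\psi$ too, and

$$U(t)=U_{s,U(s)}(t). \tag{2.2}$$

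Conditional expectations given $\mathcal F_s$ are computed by freezing $\psi$.

Let $P^h_{t,s}$ be the evolution family of $\mathcal A+h_k\mathcal M_k$, and $P=P^0$. For $\varphi\in H$,

$$(u^h_{s,\psi}(t),\varphi)=(\psi,P^{h*}_{t,s}\varphi)+\int_s^t\langle f+h_kg_k,P^{h*}_{t,r}\varphi\rangle\,dr, \tag{2.3}$$

and $s\mapsto P_{t,s}^{h*}\varphi$ is continuous in $H$. Moreover,

$$\omega_\varphi(\varepsilon):=\sup_{0\le t-s\le\varepsilon}\|P^*_{t,s}\varphi-\varphi\|\to0\qquad(\varepsilon\to0). \tag{2.4}$$

Indeed, for $\varphi\in V$ the difference solves the adjoint equation with zero data and the bounded free term $\mathcal A^*\varphi$. The general case follows by density.

**3. Linear evolution equations at the critical weight.** In this section $C$ depends only on $T,\delta,C_1,C_2$ and the bound for $\mathcal A$.

THEOREM 3.1. *Assume* (A1)–(A3).

(1) *For every $r=(r_n)\in\ell_2$, the series $\sum r_nU_n$ converges in $L_2(\Omega;\mathbf C([0,T];H)\cap L_2((0,T);V))$, with norm at most $C|r|_{\ell_2}\mathcal I$.*

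(2) *$U$ has a version whose paths are weakly continuous and strongly right-continuous in $H$. The function $\|U(t)\|$ has left limits, and $U$ is discontinuous exactly at the at most countably many times where this function jumps down. For each $\varphi\in H$, $(U^\gamma,\varphi)\to(U,\varphi)$ uniformly in $t$, in probability.*

(3) *For $0<\gamma\le1$, $p=1+\gamma^{-2}$ and $\lambda>0$,*

$$\mathbb P\Big(\sup_{t\le T}\|U^\gamma(t)\|>\lambda\Big)\le(C\mathcal I/\lambda)^p. \tag{3.1}$$

PROOF. *Step 1: part (1).* Put $d_n=\mathbb E\int_0^T\|\Phi_n\|^2dt$. As in [18, 19], the Itô formula and (A2) give $\mathbb E\|U_n(T)\|^2+d_n\le d_{n-1}$ for $n\ge1$. So $d_n\le d_0\le C\mathcal I^2$.

A finite sum $v=\sum r_nU_n$ over indices $n\ge1$ solves $dv=\mathcal Av\,dt+\sum r_n\Phi_{n-1}dW$. The $\Phi_n$ lie in different chaoses, so the right-hand side of (2.1) is at most $Cd_0\sum r_n^2$. This proves (1).

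*Step 2: part (3) for $\gamma<1$.* Assume $\mathcal I>0$. Let $\eta$ solve

$$\partial_t\eta+\mathcal A^*\eta+f+\mathcal M^*g=0,\qquad\eta(T)=0.$$

Its norms in $\mathbf C([0,T];H)$ and $L_2((0,T);V)$ are at most $C\mathcal I$. Put

$$\kappa(t)=\kappa_0-\|\eta(t)\|^2+\int_t^T(\|g\|^2+2\langle f,\eta\rangle)ds,$$

with $\kappa_0$ chosen so that $\mathcal I^2\le\kappa\le C\mathcal I^2$. Write $z=U^\gamma$, $\Phi=\mathcal Mz+g$ and $Y^\gamma=\|z+\eta\|^2+\kappa$. The Itô formula gives

$$dY^\gamma=\big(2\langle\mathcal Az,z\rangle+\|\mathcal Mz\|^2-(1-\gamma^2)\|\Phi\|^2\big)dt+2\gamma(z+\eta,\Phi_k)\,dw_k,$$

where $\Phi_k$ denotes here the $k$th component of $\Phi$.

The drift is at most $-(1-\gamma^2)\|\Phi\|^2$, and the quadratic variation grows at a rate at most $4\gamma^2Y^\gamma\|\Phi\|^2$. So the drift of $(Y^\gamma)^{p/2}$ is at most

$$\tfrac p2(Y^\gamma)^{p/2-1}\big((p-1)\gamma^2-1\big)\|\Phi\|^2=0 .$$

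Thus $Y^\gamma$ and $(Y^\gamma)^{p/2}$ are positive supermartingales. Since $Y^\gamma(0)\le C\mathcal I^2$ and $\|z\|^2\le CY^\gamma$, (3.1) follows.

Starting from time $s$ and letting $\gamma\uparrow1$, we also obtain, for all $\psi\in H$,

$$\mathbb E\|U_{s,\psi}(t)+\eta(t)\|^2+\kappa(t)\le\|\psi+\eta(s)\|^2+\kappa(s). \tag{3.2}$$

*Step 3: weak continuity.* Let $z=U^\gamma-U^{\gamma'}$ with $\gamma,\gamma'<1$. The process $(z(s),P_{t,s}^*\varphi)$, $s\le t$, is a continuous martingale. For a partition $\{t_j\}$ of mesh $\varepsilon$, this gives

$$\sup_s|(z(s),\varphi)|\le\max_j\sup_{s\le t_j}\big|\mathbb E[(z(t_j),\varphi)\mid\mathcal F_s]\big|+\omega_\varphi(\varepsilon)\sup_s\|z(s)\|.$$

The first term tends to zero in $L_2$ as $\gamma,\gamma'\uparrow1$, by (F2) and Doob's inequality. The second is small in probability, uniformly in $\gamma,\gamma'$, by (2.4) and Step 2. So $(U^\gamma,\varphi)$ is Cauchy in probability in $\mathbf C[0,T]$.

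Choose $\gamma_j\uparrow1$ such that, almost surely, all coordinates in an orthonormal basis of $H$ converge uniformly. The limits define a version of $U$ with $\sup_t\|U\|\le\liminf_j\sup_t\|U^{\gamma_j}\|$. Fatou's lemma gives (3.1) for $\gamma=1$. The paths are bounded and have continuous coordinates, so they are weakly continuous.

*Step 4: right-continuity.* The process $Y=\|U+\eta\|^2+\kappa$ is a supermartingale with lower semicontinuous paths. We claim that for each $t$, almost surely,

$$\mathbb E[Y(t)\mid\mathcal F_s]\le Y(s)\quad\text{for all }s\le t\text{ simultaneously}, \tag{3.3}$$

where the martingale is taken continuous.

Let $\Xi=\sum_i\mathcal E(t,h^i)\varphi_i$ be a finite sum with $\varphi_i\in H$. For a vector $c$ put $\Xi_{s,c}=\sum_ic_i\varphi_i\,\mathcal E(t,h^i)/\mathcal E(s,h^i)$, and define the nonrandom function

$$L(s,\psi,c)=\mathbb E\big[2(U_{s,\psi}(t)+\eta(t),\Xi_{s,c})-\|\Xi_{s,c}\|^2\big]+\kappa(t).$$

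By (3.2), $L(s,\psi,c)\le\|\psi+\eta(s)\|^2+\kappa(s)$ for all arguments.

By (F3), (2.3) and Step 3, the process $L(s,U(s),(\mathcal E(s,h^i))_i)$ is continuous in $s$. By (2.2), it is a version of

$$\mathbb E\big[2(U(t)+\eta(t),\Xi)-\|\Xi\|^2+\kappa(t)\mid\mathcal F_s\big].$$

So this martingale lies below $Y$ at all times. Let $\Xi\to U(t)+\eta(t)$ in $L_2(\Omega;H)$. The martingales converge uniformly in probability, and (3.3) follows.

For the $n$th dyadic partition of $[0,T]$, put $m_n(s)=\mathbb E[Y(t_{j+1})\mid\mathcal F_s]$ on $[t_j,t_{j+1})$ and $m_n(T)=Y(T)$. These are positive right-continuous supermartingales, increasing in $n$. The supremum $\bar Y$ of such a sequence is almost surely right-continuous with left limits [5, VI.18].

By (3.3), $\bar Y\le Y$ at all times. For fixed $s$, Fatou's lemma and lower semicontinuity give $\mathbb E\bar Y(s)\ge\mathbb EY(s)$. So $\bar Y=Y$ at rational times and at $T$. Lower semicontinuity of $Y$ then gives $Y\le\bar Y$ at all times, and hence $Y=\bar Y$.

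The difference $Y-\|U\|^2$ is continuous, so $\|U\|^2$ is right-continuous with left limits. By weak continuity, $\|U(s)-U(t)\|^2-\|U(s)\|^2\to-\|U(t)\|^2$ as $s\to t$. This gives the remaining assertions of (2), and Theorem 3.1 is proved. $\square$

From now on $U$ denotes this version. The next example is of the type introduced in [3].

PROPOSITION 3.2. *Consider $du=\frac12u_{xx}dt+(-\partial_x^2)^{1/2}u\,dw$ in the triple $(H^1(\mathbb R),L_2(\mathbb R),H^{-1}(\mathbb R))$, with $q_1=1$.*

(1) *If $r\notin\ell_2$, then $\sum r_n^2\,\mathbb E\int_0^T\|U_n\|_V^2dt=\infty$ for some $u_0$.*

(2) *If $0<\gamma\le1$ and $p=1+\gamma^{-2}$, then $\mathbb E\sup_t\|U^\gamma\|^p=\infty$ for some $u_0$.*

PROOF. (1) We have $\mathbb E|\hat U_n(t,\xi)|^2=|\hat u_0|^2e^{-\xi^2t}(\xi^2t)^n/n!$. So the sum is at least $\int|\hat u_0|^2b\,d\xi$, where

$$b(\xi)=\sum_nr_n^2\int_0^{\xi^2T}e^{-s}\frac{s^n}{n!}\,ds\to\infty\qquad(|\xi|\to\infty).$$

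(2) We have $\hat U^\gamma=\hat u_0\exp(\gamma|\xi|w(t)-(1+\gamma^2)\xi^2t/2)$. If the moment were always finite, the uniform boundedness principle would bound it by $C\|u_0\|^p$. Concentrate $\hat u_0$ near $\pm\xi$ and put $c=p\gamma|\xi|$. Fatou's lemma gives $\mathbb E\sup_{t\le T}e^{cw(t)-c^2t/2}\le C$ for all $c>0$. By scaling, $\sup_{t\ge0}e^{w(t)-t/2}$ would be integrable. But it exceeds $\lambda\ge1$ with probability $1/\lambda$. $\square$

**4. Second-order equations with local noise.** We turn to the equation

$$du=D_i(a_{ij}D_ju)\,dt+\sigma_{ik}D_iu\,dw_k,\qquad u_0\in L_2(\mathbb R^d), \tag{4.1}$$

with nonrandom measurable coefficients depending on $(t,x)$. We assume:

(B1) The matrix $a$ is bounded, not necessarily symmetric, and $a_{ij}y_iy_j\ge\delta|y|^2$.

(B2) $\sum_k(\sigma_{ik}y_i)^2\le2a_{ij}y_iy_j$.

Then (A1) and (A2) hold with $q_k=1$, $C_2=0$ and $V=H_0^1(O)$, for any open set $O$. Let $\mathcal N_t(O)$ be the smallest closed subspace of $\ell_2$ containing the vectors $(\sigma_{ik}(t,x))_{k\ge1}$, $1\le i\le d$, for almost all $x\in O$. We call the noise *local* if:

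(L) Any two distinct points have neighborhoods $O_1,O_2$ and a number $\rho\in(0,1)$ such that $|n_1\cdot n_2|\le\rho|n_1||n_2|$ for all $n_i\in\mathcal N_t(O_i)$ and almost all $t$.

In other words, the velocity fields near the two points have maximal correlation less than one.

THEOREM 4.1. *Assume* (B1), (B2) *and* (L). *Almost surely, every discontinuity time of $U$ in $L_2(\mathbb R^d)$ is a discontinuity of the nonrandom function $e(t)=\mathbb E\|U(t)\|^2$. If $a$ and $\sigma$ do not depend on $t$, then $U\in L_p(\Omega;\mathbf C([0,T];L_2(\mathbb R^d)))$ for all $p<2$.*

The idea is that a bounded solution cannot jump at a single point of space, while the noises at two different points cannot agree on a random time.

For a ball $O$, let $U^O_{s,\psi}$ be the solution with $V=H_0^1(O)$, and fix an orthonormal basis $\{e_m\}$ of $L_2(O)$. Let $J(O)$ be the set of times at which some $U^O_{s,e_m}$, with $s/T$ dyadic, is discontinuous. By Theorem 3.1, $J(O)$ is enumerated by countably many random variables.

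By (F1), these variables can be chosen measurable with respect to the Gaussian space

$$\mathcal K(O)=\Big\{\int_0^Th_kdw_k:\ h(t)\in\mathcal N_t(O)\text{ for almost all }t\Big\}.$$

Let $N$ be the countable set of all atoms of their laws, as $O$ runs over the balls with rational center and radius.

LEMMA 4.2. *If $O_1,O_2$ are rational balls as in* (L), *then $J(O_1)\cap J(O_2)\subset N$ almost surely.*

PROOF. The orthogonal projection from $\mathcal K(O_2)$ to $\mathcal K(O_1)$ has norm at most $\rho$. By Nelson's theorem [15, Theorems 4.9 and 5.1], the corresponding conditional expectation is a contraction from $L_{1+\rho}$ to $L_{1+1/\rho}$. So, for events $\Gamma_i$ measurable with respect to $\mathcal K(O_i)$,

$$\mathbb P(\Gamma_1\cap\Gamma_2)\le\big(\mathbb P(\Gamma_1)\mathbb P(\Gamma_2)\big)^{1/(1+\rho)} .$$

Let $\tau_i$ be one of the variables enumerating $J(O_i)$, and let $\mu_i$ be its law restricted to $[0,T]\setminus N$. For a partition of $[0,T]$ into intervals $I_j$, the Cauchy–Schwarz inequality gives

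$$\mathbb P(\tau_1=\tau_2\in[0,T]\setminus N)\le\sum_j\big(\mu_1(I_j)\mu_2(I_j)\big)^{\frac1{1+\rho}}\le\max_j\big(\mu_1(I_j)\mu_2(I_j)\big)^{\frac1{1+\rho}-\frac12}.$$

The exponent is positive and the $\mu_i$ have no atoms, so the bound tends to zero with the mesh. $\square$

LEMMA 4.3. *Let $0\le u_0\le1$, and let $B,O$ be balls with $\bar B\subset O$. Almost surely, $0\le U\le1$, and every discontinuity time of $U|_B$ in $L_2(B)$ belongs to $J(O)$.*

PROOF. Fix $\varepsilon=T2^{-n}$ and a dyadic interval $[s,t]$ of length $\varepsilon$. Put $\psi=U(s)|_O$ and $U^O=U^O_{s,\psi}$. By (3.1), applied conditionally on $\mathcal F_s$, the series $U^O=\sum_m(\psi,e_m)U^O_{s,e_m}$ converges uniformly in probability. So $U^O$ is continuous outside $J(O)$.

We use the maximum principle [17, Section 1]: if $z$ solves (4.1) in a ball or in $\mathbb R^d$, with $\gamma\sigma$ in place of $\sigma$, and if $c\in\{0,1\}$, $(z-c)^+\in H^1_0$ and $z(s)\le c$, then $z\le c$. Applying it for $\gamma<1$ and passing to the limit gives $0\le U^O\le U\le1$. Put $Z=U-U^O$.

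The function $z=\mathbb EZ$ solves $\partial_rz=D_i(a_{ij}D_jz)$ in $O$, with $z(s)=0$ and $0\le z\le1$. For balls with $\bar B'\subset B''\subset O$, testing against $\chi^2z$ with a cutoff $\chi$ gives

$$\sup_{[s,t]}\|z\|^2_{L_2(B')}\le C\varepsilon\sup_{[s,t]}\|z\|^2_{L_2(B'')} .$$

Four iterations yield $\mathbb E(Z(t),1_B)\le C\varepsilon^2$, with $C$ independent of $s$.

The nonnegative martingale

$$m(r)=\mathbb E[(Z(t),1_B)\mid\mathcal F_r]=(U(r),P^*_{t,r}1_B)-(U^O(r),P^{O*}_{t,r}1_B)$$

therefore satisfies $\mathbb P(\sup m>\varepsilon^{1/2})\le C\varepsilon^{3/2}$. By (2.4),

$$\|Z(r)\|^2_{L_2(B)}\le(Z(r),1_B)\le m(r)+o(1)\sup\|U\|,$$

where $o(1)$ is nonrandom and independent of $s$.

There are $T/\varepsilon$ intervals. By the Borel–Cantelli lemma, the maximum over all of them of $\sup_r\|Z(r)\|_{L_2(B)}$ tends to zero almost surely. Hence, if $U|_B$ is discontinuous at $\tau$, then for large $n$ so is the process $U^O$ belonging to the interval $(s,t]\ni\tau$. $\square$

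PROOF OF THEOREM 4.1. We first show that $U$ is continuous outside $N$. By linearity and (3.1), we may assume that $0\le u_0\le1$ and that $u_0$ has compact support.

The kernel $p$ of $P_{T,s}$ is nonnegative and satisfies Gaussian upper bounds [1]. Thus $\int p(x,y)dx=1$ and $\int|x-y|p(x,y)dx\le C$, and

$$\int|y|U(s,y)\,dy\le\mathbb E\Big[\int(C+|x|)U(T,x)\,dx\Bigm|\mathcal F_s\Big].$$

The martingale on the right has finite mean. By weak continuity, the left-hand side is almost surely bounded uniformly in $s$.

Suppose that $U$ is discontinuous at $\tau$. As $t\uparrow\tau$, the functions $|U(t)-U(\tau)|^2$ are bounded by one and tight, and their integrals have a positive limit. Along a sequence they converge weakly-* to a nonzero $\mu\in L_\infty$. The support of $\mu\,dx$ contains two distinct points. Choose rational balls $O_1,O_2$ around them as in (L), and smaller rational balls $B_1,B_2$ around them with $\bar B_i\subset O_i$. Both $U|_{B_i}$ are discontinuous at $\tau$, so $\tau\in N$ by Lemmas 4.3 and 4.2.

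If $e$ is continuous at $t\in N$, Fatou's lemma gives $\mathbb E\lim_{s\uparrow t}\|U(s)\|^2\le e(t)$. The norm can only jump down, so almost surely it does not jump at $t$. Since $N$ is countable, the first assertion follows.

Now let the coefficients be independent of time, and put $e(t,\psi)=\mathbb E\|U_{0,\psi}(t)\|^2$. Then $e(t,\cdot)^{1/2}$ is a seminorm bounded by $\|\cdot\|$, and (2.2) gives $e(t+\varepsilon)=\mathbb E\,e(t,U(\varepsilon))$. Hence

$$\big|e(t+\varepsilon)^{1/2}-e(t)^{1/2}\big|^2\le\mathbb E\|U(\varepsilon)-u_0\|^2\le2\|u_0\|^2-2(P_{\varepsilon,0}u_0,u_0),$$

which tends to zero uniformly in $t$. So $e$ is continuous, and the moment bound follows from (3.1). Theorem 4.1 is proved. $\square$

**5. Passive scalar in the Kraichnan field.** Let $d\ge2$. The Itô form of the nonviscous transport equation is

$$du=\tfrac12\Delta u\,dt+\sigma_k\cdot\nabla u\,dw_k,\qquad\sigma_k\sigma_k^{\mathsf T}=I. \tag{5.1}$$

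In the Kraichnan model, $\{\sigma_k\}$ is an orthonormal basis of the reproducing kernel space $H_C$ of the covariance $C(z)=\int e^{il\cdot z}F(l)\,dl$, where

$$F(l)=(1+|l|^2)^{-d/2-\beta}\big(c_1\Pi_l+c_2(I-\Pi_l)\big).$$

Here $\Pi_l$ is the projection onto $l$, $\beta>0$, and $c_1,c_2\ge0$ are normalized by $C(0)=I$. The turbulent case is $\beta<1$, and the field is incompressible when $c_1=0$.

THEOREM 5.1. *For every $u_0\in L_2(\mathbb R^d)$, the solution of the Kraichnan model has continuous paths in $L_2(\mathbb R^d)$. If $c_1=0$, then $U^\gamma\to U$ in $L_p(\Omega;\mathbf C([0,T];L_2(\mathbb R^d)))$ for every $p<\infty$.*

PROOF. We verify (L) for balls $O_1,O_2$ with disjoint closures. Put $s=d/2+\beta$. Up to equivalence of norms, $H_C$ is $H^s(\mathbb R^d;\mathbb R^d)$ if $c_1c_2>0$, its divergence-free part if $c_1=0$, and its gradient part if $c_2=0$. Take $\chi\in C_0^\infty$ equal to one on $O_1$ and zero on $O_2$, and define $\mathcal T$ on $H_C$ as follows.

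- If $c_1c_2>0$, put $\mathcal Tv=\chi v$.
- If $c_2=0$, write $v=\nabla\Psi$ and put $\mathcal Tv=\nabla(\chi\Psi)$.
- If $c_1=0$, write $v_i=D_j\Psi_{ij}$ with the skew matrix $\Psi_{ij}=\Delta^{-1}(D_jv_i-D_iv_j)$, and put $(\mathcal Tv)_i=D_j(\chi\Psi_{ij})$.

In the last two cases $\nabla\Psi\in H^s$, and we normalize $\Psi$ to have mean zero on a ball containing the support of $\chi$. By the Poincaré inequality, $\mathcal T$ is bounded on $H_C$. Also $\mathcal Tv=v$ on $O_1$ and $\mathcal Tv=0$ on $O_2$.

Identify $\ell_2$ with $H_C$. Then $(\sigma_{ik}(x))_k$ represents the functional $v\mapsto v_i(x)$, so $\mathcal T^*$ is the identity on $\mathcal N(O_1)$ and zero on $\mathcal N(O_2)$. Therefore $|n_1|\le\|\mathcal T\|\,|n_1-n_2|$, which gives (L) with $\rho^2\le1-\|\mathcal T\|^{-2}$. Theorem 4.1 now gives continuity.

If $c_1=0$, the martingale term in the energy identity vanishes, so $\|U^\gamma(t)\|$ is nonincreasing. These monotone functions converge in probability at each $t$ to a continuous limit, and hence converge uniformly. Next,

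$$\|U^\gamma-U\|^2=\|U^\gamma\|^2-\|U\|^2-2(U^\gamma-U,U).$$

The last term tends to zero uniformly in $t$, in probability, by Theorem 3.1(2) and the compactness of the range of $U$. All norms are bounded by $\|u_0\|$, which completes the proof. $\square$

In particular, in the incompressible model the energy lost to anomalous dissipation is almost surely a continuous function of time.

**6. Solutions with jumps.** Both examples have the form (5.1). The first lemma is a probabilistic form of the well-known closed equation for the energy spectrum; compare [8, 10].

LEMMA 6.1. *In* (5.1), *let the $\sigma_k$ be divergence free, with $\sigma_k(t,y)\sigma_k(t,y')^{\mathsf T}=\int e^{il\cdot(y-y')}F_t(dl)$ for even measures $F_t$, and let $\|u_0\|=1$. Let $K$ be the minimal Markov process with initial density $|\hat u_0|^2$ that jumps from $\xi$ to $\xi+l$ at rate $\xi\cdot F_t(dl)\xi$. Let $\zeta$ be its explosion time.*

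(1) *$\|U(t)\|\le1$ and $\mathbb E\|U(t)\|^2=\mathbb P(\zeta>t)$.*

(2) *If $K$ is started with a density bounded by $c$, its density on $\{t<\zeta\}$ remains bounded by $c$.*

(3) *If $\int|l|^2\operatorname{tr}F_s(dl)\le b$ for $s\le t$, then $\zeta>t$ and $\mathbb E|K(t)|^2\le e^{bt}\mathbb E|K(0)|^2$.*

PROOF. The bound $\|U\|\le1$ follows as in Theorem 5.1. By incompressibility, $F_t(dl)\,l=0$. By (F1) and the Itô isometry, the functions $\mu_n(t,\xi)=\mathbb E|\hat U_n(t,\xi)|^2$ satisfy $\mu_0=e^{-|\xi|^2t}|\hat u_0|^2$ and

$$\mu_{n+1}(t,\xi)=\int_0^te^{-|\xi|^2(t-s)}\int\mu_n(s,\xi-l)\ \xi\cdot F_s(dl)\xi\ ds. \tag{6.1}$$

The total jump rate is $|\xi|^2$, counting jumps with $l=0$. So $\mu_n(t,\cdot)$ is the density of $K(t)$ on the event of exactly $n$ jumps, which proves (1). Induction in (6.1) gives $\sum_{m\le n}\mu_m\le c$, which is (2). The jumps are centered, so the generator applied to $|\xi|^2$ is at most $b|\xi|^2$. This gives (3). $\square$

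Let $\sigma_k^*$ be incompressible Kraichnan fields with $\beta>1$ and $d/2+\beta$ an integer. Their spectral density $F^*$ is bounded and has a finite second moment. The fields $\sigma_k^*(y/\ell)$ have spectral density $\ell^dF^*(\ell l)$.

The next example combines mixing on shrinking scales, as in [6, 7], with the diffusive action of small-scale noise [9].

THEOREM 6.2. *Let $d\ge2$, $T=1$, $\|u_0\|=1$ and $\sigma_k(t,x)=\sigma^*_k(x/\ell(t))$, where $\ell(t)=\varepsilon(1-t)$. For small $\varepsilon$, condition* (L) *holds and $U$ jumps at $t=1$ with positive probability.*

PROOF. In the proof of Theorem 5.1, replace $\chi$ by $\chi(\ell\,\cdot)$ with $\ell\le1$. The Poincaré constant grows by the factor $\ell^{-1}$, and each derivative of the cutoff gains a factor $\ell$. So $\|\mathcal T\|$ is bounded uniformly in $\ell$, and (L) holds.

By Lemma 6.1, $\|U(t)\|=1$ almost surely for $t<1$. Summing (6.1) and using $\int\sum_n\mu_n\,d\xi\le1$, we get

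$$\mathbb E\|U(1)\|^2\le\int e^{-|\xi|^2}|\hat u_0|^2d\xi+C\int_0^1\ell(s)^d(1-s)^{-d/2-1}ds .$$

The first term is less than one and the second is $O(\varepsilon^d)$. $\square$

THEOREM 6.3. *Let $d\ge4$ and $T=1$. There are time-independent measurable fields $\sigma_k$ with $\sigma_k\sigma_k^{\mathsf T}=I$, and a bounded $u_0\in L_2(\mathbb R^d)$, such that the solution of* (5.1) *is discontinuous in $L_2(\mathbb R^d)$ with positive probability.*

The mixing takes place in two coordinates $y$ and is switched on when two other coordinates $x$ visit small sets. The noise in $x$ makes nearly all characteristics visit these sets together. The mechanism is coalescence, as in Arratia's flow [2]. We first construct it on a single scale.

For $0<r<1/4$, let $G(r)$ be the union of the closed squares of side $2r$ centered at $(\frac12,\frac12)+\mathbb Z^2$. "Uniform" will mean uniform modulo $\mathbb Z^2$. Let $\kappa(r)$ be the probability that a planar Brownian motion with uniform start meets $G(r)$ in unit time. Points are polar, so $\kappa(r)\to0$ as $r\to0$. The heat kernel of the unit torus at time one is at most 2, so for every starting point and every integer $m$,

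$$\mathbb P\big(\text{the motion meets }G(r)\text{ during }[1,1+m]\big)\le2m\kappa(r). \tag{6.2}$$

Let $W^1,W^2$ be independent cylindrical Wiener processes in $\ell_2$, and let $e_0\in\ell_2$ be a unit vector.

LEMMA 6.4. *For $\eta,\varepsilon\in(0,1)$ there is a power of two $L$ with the following property. For every sufficiently small $r$ there are smooth 1-periodic functions $\phi$ and $\nu$ such that:*

- *$\phi$ is real and vanishes outside $\mathbb Z+[0,\eta]$;*
- *$\nu$ takes values in the unit sphere of a finite-dimensional subspace orthogonal to $e_0$;*
- *if $X,X'$ solve $dX_i=(\cos\phi\ e_0+\sin\phi\ \nu)(X_i)\cdot dW^i$, $i=1,2$, from independent uniform points, and $\Gamma,\Gamma'$ are the events that they meet $G(r)$ during $[0,L]$, then*

$$L\kappa(r)/4\le\mathbb P(\Gamma)\le L\kappa(r),\qquad\mathbb P(\Gamma\triangle\Gamma')\le\varepsilon\,\mathbb P(\Gamma).$$

PROOF. Write $\kappa=\kappa(r)$. Both $X$ and $X'$ are Brownian motions, so $\mathbb P(\Gamma)\le L\kappa$. Apply Bonferroni's inequality and (6.2) to $L/2$ unit intervals separated by unit gaps. This gives $\mathbb P(\Gamma)\ge L\kappa/2-L^2\kappa^2\ge L\kappa/4$ for small $r$.

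Take $\phi=\pi/2$ on $I=\mathbb Z+[\eta/3,2\eta/3]$. For a small $\iota>0$, let the components of $\nu$ be supported, modulo 1, in arcs shorter than $\iota$. Then $\nu(x)\perp\nu(x')$ whenever $\operatorname{dist}(x-x',\mathbb Z)\ge\iota$.

By periodicity and uniqueness, the martingale $M=X_i-X_i'$ cannot cross an integer, so $\mathbb E\langle M\rangle_\infty\le1/4$. Until the time $S_i$ when $M$ first comes within $\iota$ of $\mathbb Z$, we have $d\langle M\rangle\ge2\cdot1_I(X_i)\,dt$. Thus $\mathbb E\int_0^{S_i}1_I(X_i)dt\le1/8$.

Put $\varepsilon'=\varepsilon/44$. By the ergodic theorem for Brownian motion on the circle, there is an integer $S$, independent of $\iota$ and $r$, with $\mathbb P(S_i>S)\le\varepsilon'$. Take $L\ge(S+1)/\varepsilon'$. For $\iota'>\iota$, the event $\Gamma\triangle\Gamma'$ implies one of the following.

(a) One of the paths meets $G(r)$ during $[0,S+1]$. This has probability at most $2\varepsilon'L\kappa$.

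(b) Some $S_i$ exceeds $S$, and one of the paths meets $G(r)$ during $[S+1,L]$. By (6.2) and the Markov property, this has probability at most $8\varepsilon'L\kappa$.

(c) For some $i$, the distance of $M$ from $\mathbb Z$ exceeds $\iota'$ after time $S_i$. By the maximal inequality for nonnegative martingales, this has probability at most $2\iota/\iota'$.

(d) The minimum over $[S+1,L]$ of the sup-norm distance from $X$ to the centers of the squares is within $\iota'$ of $r$. This probability tends to zero with $\iota'$, since a Brownian path that touches a square enters its interior.

Given $r$, choose $\iota'$ and then $\iota$ so that (c) and (d) together have probability at most $\varepsilon'L\kappa$. The total is at most $11\varepsilon'L\kappa\le\varepsilon\,\mathbb P(\Gamma)$. $\square$

PROOF OF THEOREM 6.3. It suffices to treat $d=4$, since further coordinates can be given independent constant noises. For $(x,y)\in\mathbb R^2\times\mathbb R^2$, the equation will be

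$$\begin{aligned}du={}&\tfrac12\Delta u\,dt+\sum_{i=1}^2D_{x_i}u\ \varsigma(x_i)\cdot dW^i+a_0(x)\nabla_yu\cdot dw_0\\&+\sum_{n\ge1}a_n1_{G_n}(x)\,\sigma_k^*(y/\ell_n)\cdot\nabla_yu\,dw_{n,k}.\end{aligned} \tag{6.3}$$

Here $\varsigma:\mathbb R\to\ell_2$ is 1-periodic with $|\varsigma|=1$, the $G_n$ are periodic sets, $\sum_{n\ge1}a_n^2\le1$, and $a_0^2=1-\sum_{n\ge1}a_n^21_{G_n}$. The process $w_0$ is two-dimensional, and all Wiener processes are independent and defined for all $t\ge0$.

The *path from* $(t,x)$ is the solution $X^{t,x}$ of the backward equation

$$X_i(s)=x_i+\int_s^t\varsigma(X_i(r))\cdot\overleftarrow{dW^i}(r),\qquad s\le t.$$

It is a planar Brownian motion in $t-s$. Put $\varepsilon_n=\varepsilon2^{-n}$ with $\varepsilon$ small. All constants in $O(\cdot)$ are absolute.

*Step 1: the field $\varsigma$ and the sets $G_n$.* Start from $\varsigma^0=e_0$, $T_1=\varepsilon_1$ and $T_2=\varepsilon_2$. At stage $n\ge1$ we make four choices.

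First choose a power of two $\eta_n\le\varepsilon_{n+1}$, subject to a smallness condition given below. Let $L_n$ be given by Lemma 6.4 for $(\eta_n,\varepsilon_n)$.

Second, choose powers of two $r_n,\delta_n$ with $T_n/4\le\delta_n^2/\kappa(r_n)\le T_n$. Put $G_n=\delta_nG(r_n)$ and $b_n=L_n\delta_n^2$. Let $p_n$ be the probability that a Brownian motion with uniform start meets $G_n$ in time $b_n$. Then

$$T_n/4\le b_n/p_n\le4T_n .$$

As $r_n\to0$, both $\delta_n$ and $b_n$ tend to zero. We take $r_n$ so small that:

- $r_n^2\le\varepsilon_n$, $b_n\le\varepsilon_{n+1}T_{n+1}$ and $b_n<b_{n-1}$;
- $\delta_n$ divides $1$, $\eta_m\delta_m$ and $r_m\delta_m$ for all $m<n$;
- a Brownian motion moves by $\min_{m<n}\eta_m\delta_m$ within time $b_n$ with probability at most $\varepsilon_np_n$;
- from any point with a coordinate in $\delta_n\mathbb Z$, it meets $G_n$ within time $\delta_n^2$ with probability at most $\varepsilon_n$.

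Third, take $\phi_n,\nu_n$ from Lemma 6.4, with $\nu_n$ orthogonal to all directions used so far, and put

$$\varsigma^n(x)=\cos\phi_n(x/\delta_n)\,\varsigma^{n-1}(x)+\sin\phi_n(x/\delta_n)\,\nu_n(x/\delta_n).$$

Fourth, choose $T_{n+2}\le T_{n+1}/2$ so that, with probability at least $1-\varepsilon_n$, a Brownian motion on $[0,1]$ moves by less than $\eta_n\delta_n$ on every interval of length $T_{n+2}/\varepsilon_n$.

For almost every $x$ the sequence $\varsigma^n(x)$ is eventually constant. Let $\varsigma$ be its limit there, and put $\varsigma=e_0$ on the remaining null set.

Let $X$ be any path for $\varsigma$ or for some $\varsigma^m$ with $m>n$, and let $X^n$ be the path for $\varsigma^n$ from the same point. The field $\varsigma^n$ is Lipschitz, and the two fields differ on a periodic set of density at most $\sum_{j>n}\eta_j$. Since $X$ is a Brownian motion, Gronwall's inequality gives, on time intervals of length one,

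$$\mathbb E\sup|X-X^n|^2\le C_n\sum_{j>n}\eta_j ,$$

where $C_n$ depends only on the first $n$ stages.

We require the later $\eta_j$ to be so small that this bound is at most $2^{-n}$. We also require that, for a uniform start, $X$ and $X^n$ disagree about meeting $G_n$ in time $b_n$ with probability at most $\varepsilon_np_n$. This is possible by the argument in (d) above.

It follows that $X^n$ converges, and that the limit is the unique path for $\varsigma$. These paths are measurable in $x$, commute with integer shifts and have the flow property.

Let $Z_m^j$ be the set of points in the plane with a coordinate within $j\eta_m\delta_m$ of $\delta_m\mathbb Z$. Its density is at most $4j\eta_m$. Let $\mathcal R_n$ be the complement of $\bigcup_{m<n}Z_m^2$. Up to null sets it is a union of cells of side $\delta_n$, and its density is at least $1/2$.

Except with probability $\varepsilon_np_n$, a path for $\varsigma^n$ from $\mathcal R_n$ stays for time $b_n$ in the region where $\varsigma^{n-1}=e_0$ in both coordinates. There it solves the rescaled equation of Lemma 6.4. Consequently:

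(S) Two paths for $\varsigma$ from independent uniform points of $\mathcal R_n$ disagree about meeting $G_n$ in time $b_n$ with probability $O(\varepsilon_np_n)$.

*Step 2: a common clock.* Call the intervals $[(j-1)b_n,jb_n]$ *$n$-blocks*. Attach to each an independent uniform point of $\mathcal R_n$. Call the block *marked* if the path from this point, started at the right end of the block, meets $G_n$ during the block. This has probability $p_n$.

Let $\mathcal G_t$ be generated by $W^1,W^2$ up to time $t$ and by the points attached to the blocks ending by time $t$. Put $\tau_0=0$, and let $\tau_n$ be the right end of the first marked $n$-block after $\tau_{n-1}$. These are $\mathcal G_t$-stopping times, and $\mathbb E(\tau_n-\tau_{n-1})=b_n/p_n\le4T_n$. Put $\tau=\lim\tau_n$.

Let $X$ be the path from $(1,x_*)$, with $x_*$ uniform and independent of everything else. For $t\le1$, $X(t)$ is uniform and independent of $\mathcal G_t$. Modulo $\mathbb Z^2$, $X$ is also a stationary Brownian motion in forward time, and we continue it independently beyond $t=1$. Put

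$$\vartheta_0=0,\qquad\vartheta_n=\inf\{t\ge\vartheta_{n-1}:X(t)\in G_n\}.$$

We claim that, with probability $1-O(\varepsilon)$,

$$\tau<1\quad\text{and}\quad\tau_n-b_n\le\vartheta_n\le\tau_n\ \text{ for all }n\ge1. \tag{6.4}$$

To prove this we discard four kinds of events.

(a) $\tau\ge1$ or $X(0)\in G_1$. This has probability $O(\varepsilon)$.

(b) $X(0)\notin G_1$ and $\vartheta_n\le\vartheta_{n-1}+b_{n-1}$, where $n\ge2$. Inductively, $X(\vartheta_{n-1})$ lies on $\partial G_{n-1}$, so it has a coordinate in $\delta_n\mathbb Z$ and lies outside $G_n$. By the strong Markov property and (6.2), the probability is at most $\varepsilon_n+2\kappa(r_n)b_{n-1}/\delta_n^2\le9\varepsilon_n$.

(c) $X(t)\in Z_m^2$ for some $t\in[\tau_{m+1},\tau]\cap[0,1]$. Then either $X(\tau_{m+1})\in Z_m^3$, or $\tau-\tau_{m+1}>T_{m+2}/\varepsilon_m$, or $X$ violates the bound used to choose $T_{m+2}$. On $\{\tau_{m+1}\le1\}$ the point $X(\tau_{m+1})$ is uniform, and $\mathbb E(\tau-\tau_{m+1})\le8T_{m+2}$. So the probability is $O(\varepsilon_m)$.

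(d) For some $n$-block $[t-b_n,t]\subset[\tau_{n-1},\tau_n\wedge1]$, we have $X(t)\in\mathcal R_n\cup Z_{n-1}^2$, and exactly one of "$X$ meets $G_n$ in the block" and "the block is marked" holds. (Here $Z_0^2$ is empty.)

For a fixed block, the event just described is independent of $\mathcal G_{t-b_n}$. Its part with $X(t)\in\mathcal R_n$ has probability $O(\varepsilon_np_n)$ by (S). Its part with $X(t)\in Z^2_{n-1}$ has probability at most $16\eta_{n-1}p_n$, because $Z_{n-1}^2$ is a union of cells of side $\delta_n$. The events $\{\tau_{n-1}\le t-b_n<\tau_n\}$ belong to $\mathcal G_{t-b_n}$, and their probabilities sum to $1/p_n$. So (d) has probability $O(\varepsilon_n)$.

Outside these events, (c) for $m\le n-2$ shows that $X(t)\in\mathcal R_n\cup Z_{n-1}^2$ at the right end of every $n$-block in $[\tau_{n-1},\tau_n]$. By (d), $X$ meets $G_n$ in the last of these blocks and in no other. If (6.4) holds for $n-1$, then (b) gives $\vartheta_n>\tau_{n-1}$, so (6.4) holds for $n$. The case $n=1$ is immediate, and the claim is proved.

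*Step 3: the numbers $a_n$ and $\ell_n$.* Let $v_0(y)=\ell_0^{-1}v_*(y/\ell_0)$, where $v_*$ is a Schwartz function of norm one. For a continuous planar path $\omega$, let $v[\omega]$ solve the equation in $y$ obtained from (6.3) by deleting the $x$-derivatives and replacing $x$ by $\omega(t)$, with initial value $v_0$.

Given $X$, let $K$ and $\zeta$ be as in Lemma 6.1 for $v[X]$. Apart from jumps of size zero, $K$ makes jumps of *level* $n$ at rate $a_n^21_{G_n}(X(t))|K|^2$. Just after a jump of level $n$, its conditional density is at most $c\ell_n^2$. Its initial density is at most $c\ell_0^2$.

Let $\rho_n$ be the time of the first jump of level at least $n$. Put $\rho_0=0$, regarded as a jump of level zero. By Lemma 6.1(3), $K$ does not explode before $\rho_n\wedge1$. We discard two more kinds of events.

(e) $\rho_n\le1$ and the jump at $\rho_n$ has level greater than $n$. By Lemma 6.1(3), this has probability at most $C_n'\sum_{m>n}a_m^2$, where $C'_n$ depends only on $\ell_0,\dots,\ell_{n-1}$.

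(f) $X(0)\notin G_1$, the jump at $\rho_{n-1}$ has level $n-1$, $\rho_{n-1}\le\vartheta_n$, and $\vartheta_{n+1}\le\rho_n\wedge1$.

To estimate (f), note that on $\{X(0)\notin G_1\}$ the path $X$ almost surely spends positive time in $G_n$ during $[\vartheta_n,\vartheta_{n+1}]$. Choose $\lambda_n>0$ so that this time is at least $2\lambda_n$, except with probability $\varepsilon_n$. By Lemma 6.1(2), after a jump of level $n-1$ at $\rho_{n-1}$, the expected time in $[0,1]$ during which $|K|\le R$ is at most $c\pi R^2\ell_{n-1}^2$.

If that time is less than $\lambda_n$, then on (f) the level-$n$ intensity accumulated before $\rho_n$ is at least $a_n^2R^2\lambda_n$. This accumulated intensity has mean at most one. Hence (f) has probability at most

$$\varepsilon_n+c\pi R^2\ell_{n-1}^2/\lambda_n+(a_n^2R^2\lambda_n)^{-1}.$$

Choose the parameters in the order $a_1,\ell_0,a_2,\ell_1,\dots$. Given $a_n$, take $R$ large and then $\ell_{n-1}$ small, so that (f) has probability at most $3\varepsilon_n$. Take the $a_m$ so small that $\sum a_m^2\le1$ and each event (e) has probability at most $\varepsilon_n$.

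Outside (a)–(f) we have $\vartheta_n\le\rho_n<\vartheta_{n+1}$ for all $n$, by induction. Indeed, (f) gives the upper bound. By (e) the jump at $\rho_n$ has level $n$, so $X(\rho_n)\in G_n$. Since $\rho_n\ge\rho_{n-1}\ge\vartheta_{n-1}$, this gives the lower bound. With (6.4), it follows that $\zeta=\tau$. For small $\varepsilon$, therefore,

$$\mathbb P(\zeta=\tau<1)\ge1/2. \tag{6.5}$$

*Step 4: the solution.* Take $u_0(x,y)=1_{[0,1)^2}(x)v_0(y)$. We claim that

$$U(t,x,\cdot)=1_{[0,1)^2}(X^{t,x}(0))\ v[X^{t,x}](t). \tag{6.6}$$

For a bounded measurable field $b$, the solution of $\partial_tu=\frac12\Delta u+b\cdot\nabla u$ at $(t,z)$ is the expectation of the initial value at the endpoint of a Brownian motion with drift $b$, run backward from $(t,z)$; see [16, Section 2.10].

Multiply the right-hand side of (6.6) by $\mathcal E(t,h)$ and take expectations. For the noises acting on $y$, use (F3) and the representation just stated. For $W^1,W^2$, use Girsanov's theorem. The result is the expectation of $u_0$ at the endpoint of the backward Brownian motion in $\mathbb R^4$ with drift $h_k\sigma_k$, where the $\sigma_k$ are the fields in (6.3). This is $u^h(t)$, so (6.6) follows from (F3).

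By periodicity, (6.6) gives

$$\|U(t)\|^2=\int_{[0,1)^2}\|v[X^{t,x}](t)\|^2dx\le1 .$$

Recall that $X(t)$ is uniform and independent of $\mathcal G_t$, and that $X=X^{t,X(t)}$ on $[0,t]$. Lemma 6.1(1) therefore gives

$$\mathbb E[1_\Gamma\|U(t)\|^2]=\mathbb P(\Gamma\cap\{\zeta>t\}),\qquad\Gamma\in\mathcal G_t .$$

So $\mathbb E\|U(S)\|^2=\mathbb P(\zeta>S)$ for every $\mathcal G_t$-stopping time $S\le1$ with finitely many values.

Let $\tau_n'$ be the least multiple of $2^{-n}$ that is at least $\tau\wedge1$. Since $\tau_n<\tau$, (6.5) yields

$$\mathbb E\|U(\tau_n\wedge1)\|^2-\mathbb E\|U(\tau_n')\|^2=\mathbb P(\tau_n\wedge1<\zeta\le\tau_n')\ge1/2 .$$

Both times converge to $\tau\wedge1$. If $U$ were almost surely continuous, the left-hand side would tend to zero by bounded convergence. Theorem 6.3 is proved. $\square$
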